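\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\id{\operatorname{id}}
\def\dist{\operatorname{dist}}
\def\LE{\mathrm{LE}}
\def\DD{\mathcal{D}}
\def\NN{\mathcal{N}}
\def\RR{\mathcal{R}}
\def\UU{\mathcal{U}}
\def\VV{\mathcal{V}}
\def\WW{\mathcal{W}}
\def\mm{\mathbf{m}}
\def\eps{\varepsilon}
\def\ang{\sphericalangle}
\def\minus{\smallsetminus}
\def\hla{\hat{\lambda}}
\def\ext{\mathord{\wedge}}

\begin{document}

\title{Gaps in the Lyapunov spectrum of generic\\ $C^{1+\alpha}$ volume preserving diffeomorphisms}
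\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary condition for continuity of the Lyapunov exponents of volume preserving diffeomorphisms in the $C^{1+\alpha}$ topology, for every $0<\alpha<1$ and in every dimension $d\ge3$. Suppose that, at a continuity point, a nonuniformly hyperbolic ergodic component has a gap $\lambda_p-\lambda_{p+1}>\alpha\max|\lambda_k|$. Then no small perturbation creates a tangency or a pair of non-real eigenvalues of index $p$ in its homoclinic class. In particular, this holds for $C^{1+\alpha}$ generic maps.

We deduce a H\"older version of the Bochi--Viana dichotomy on a $C^1$ open and dense set of the maps that have some dominated splitting: generically, every gap is either dominated or at most $\alpha\max|\lambda_k|$. A smooth map in that set is a continuity point for all $\alpha$ if and only if its Oseledets splitting is dominated.
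\end{abstract}

\section{Introduction}

A gap between two Lyapunov exponents says that one bundle grows faster than another along almost every orbit. A dominated splitting says that it does so uniformly. Bochi and Viana~\cite{BV}, extending the theorem of Ma\~n\'e and Bochi on surfaces~\cite{Bochi}, proved that for $C^1$ generic volume preserving diffeomorphisms every gap is dominated. The $C^1$ generic picture has since been completed by Avila, Bochi~\cite{AB}, Avila, Crovisier, Wilkinson~\cite{ACW1} and Tang, Li~\cite{TL}.

The theory of nonuniform hyperbolicity, however, needs a H\"older continuous derivative, and the perturbations of~\cite{BV} are very large in every H\"older norm. Problem~4 in that paper asks for the continuity points of the exponents in the $C^{1+\alpha}$ topologies.

What is known about this question concerns mostly linear cocycles over a fixed map. Backes, Brown, Butler~\cite{BBB} proved continuity for two-dimensional fiber-bunched cocycles. Bocker, Viana~\cite{BoV} found H\"older discontinuity points among locally constant diagonal cocycles, and their examples were sharpened by Butler~\cite{Butler} and Mamani, Saraiva~\cite{MS}. For diffeomorphisms, Liang, Marin, Yang~\cite{LMY} exhibit open sets of continuity points of the center exponents of partially hyperbolic maps. Dependence on the invariant measure, a different matter, is studied in~\cite{BCS,BLT}.

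Here we show that the mechanism of Ma\~n\'e, Bochi and Viana does operate in class $C^{1+\alpha}$, above a threshold: \emph{if a gap exceeds $\alpha$ times the largest absolute value of an exponent, then a single tangency, or a single periodic orbit with non-real eigenvalues, of the corresponding index makes the exponents discontinuous.} This happens even for Anosov diffeomorphisms, and some threshold is necessary:

\begin{example}\label{ex.anosov}
Fix $\alpha$, and a hyperbolic automorphism of $\mathbb{T}^3$ with non-real expanding eigenvalues. Arbitrarily $C^1$ close to it, Franks' lemma provides a $C^1$ open set $\WW$ of conservative maps that also have a periodic point with expanding eigenvalues of different moduli. For $f\in\WW$ of class $C^{1+\alpha}$, the cocycle $Df|E^u$ is fiber-bunched. If $\lambda_1=\lambda_2$, the invariance principle~\cite{AV} gives a continuous family of probability measures on the projectivization of $E^u$, invariant under $Df$ and the holonomies. At the periodic point, and hence everywhere, these are supported on at most two directions. That is impossible at the fixed point. So $\lambda_1>\lambda_2$, and this gap is not dominated. Thus the dichotomy of~\cite{BV}, taken literally, fails in every H\"older class. On the other hand, theorem~\ref{t.cont} below shows that \emph{every} smooth $f\in\WW$ is a discontinuity point in the $C^{1+\alpha'}$ topology for $\alpha'<(\lambda_1-\lambda_2)/|\lambda_3|$.
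\end{example}

\subsection{Critical periodic orbits}

Let $M$ be a closed connected manifold of dimension $d\ge3$, with a smooth probability volume $\mu$. Smooth means $C^\infty$. For $0<\alpha<1$, let $\DD^\alpha$ be the closure, in the space of $C^{1+\alpha}$ diffeomorphisms, of the smooth ones that preserve $\mu$. It is a Baire space.

Let $O$ be a hyperbolic periodic orbit, with eigenvalues $\nu_1,\dots,\nu_d$ in order of non-increasing modulus, and let $1\le p<d$. If $|\nu_p|>|\nu_{p+1}|$, the tangent bundle over $O$ has an invariant splitting $E_O\oplus F_O$, where $E_O$ corresponds to the first $p$ eigenvalues. For $z\in W^u(O)$, let $E_O(z)$ be the unique $p$-plane whose backward iterates converge to $E_O$. For $z\in W^s(O)$, let $F_O(z)$ be the unique $(d-p)$-plane whose forward iterates converge to $F_O$.

\begin{definition}\label{d.critical}
The orbit $O$ is \emph{$p$-critical} in either of the following cases:
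\begin{itemize}
\item[(a)] $\nu_p$ and $\nu_{p+1}$ are non-real conjugates, and no other eigenvalue has their modulus;
\item[(b)] $|\nu_p|>|\nu_{p+1}|$ and $O$ has a \emph{$p$-tangency}, that is, a point $z\in W^u(O)\cap W^s(O)$ with $E_O(z)\cap F_O(z)\ne\{0\}$.
\end{itemize}
\end{definition}

Both conditions rule out a dominated splitting of $TM$ of index $p$. When $p$ is the unstable dimension, (b) is an ordinary homoclinic tangency.

\subsection{Dichotomy for hyperbolic components}

A \emph{hyperbolic component} of $f\in\DD^\alpha$ is an invariant set $X$ of positive volume on which $\mu$ is ergodic, and whose exponents $\lambda_1\ge\dots\ge\lambda_d$ are all non-zero. By Pesin's theorem, almost every point with non-zero exponents belongs to such a set. We say that $X$ has a \emph{wide gap at $p$} if
\begin{equation}\label{e.wide}
\lambda_p-\lambda_{p+1}>\alpha\chi,\qquad\text{where }\chi=\max\{\lambda_1,-\lambda_d\}.
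\end{equation}
For two-dimensional cocycles, the same inequality appears in the examples of~\cite{Butler}.

A hyperbolic periodic orbit $O$ is \emph{related to $X$} if, for almost every $x\in X$, the Pesin manifolds $W^s(x)$ and $W^u(x)$ have transverse intersections with $W^u(O)$ and $W^s(O)$, respectively. Such orbits exist, and any two of them are homoclinically related; see~\cite{Katok,RRTU}. We write $O_g$ for the continuation of $O$ to a nearby map $g$.

\begin{theorem}\label{t.generic}
There is a residual set $\RR\subset\DD^\alpha$ with the following property. Let $f\in\RR$, let $X$ be a hyperbolic component with a wide gap at $p$, and let $O$ be related to $X$. Then, for every $g$ in a neighborhood of $f$, no $p$-critical orbit is homoclinically related to $O_g$.
\end{theorem}

The $d-1$ gaps add up to $\lambda_1-\lambda_d>\chi$, so one of them is wide if $\alpha\le1/(d-1)$. Consequently, wild homoclinic classes generically carry no hyperbolic component:

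\begin{corollary}
Let $\alpha\le1/(d-1)$, and let $O_g$ be a hyperbolic periodic orbit that varies continuously on an open set $\WW\subset\DD^\alpha$. Suppose that, for each $p$, there is a dense set of $g\in\WW$ for which $O_g$ is homoclinically related to a $p$-critical orbit. Then, for generic $g\in\WW$, the orbit $O_g$ is related to no hyperbolic component.
\end{corollary}

Theorem~\ref{t.generic} comes from a statement about continuity points. Write
$$
\Lambda_k(g,x)=\lambda_1(g,x)+\dots+\lambda_k(g,x),\qquad \LE_k(g)=\int\Lambda_k(g,x)\,d\mu(x),
$$
and let $\varphi^*_g$ be the Birkhoff average of a function $\varphi$ under $g$. We say that \emph{the ergodic decomposition is continuous at $f$} if $g\mapsto\|\varphi_g^*\|_{L^2}$ is continuous at $f$ for every continuous $\varphi$. These functions are upper semi-continuous and bounded below by $|\int\varphi\,d\mu|$, so the condition holds at every ergodic $f$.

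\begin{theorem}\label{t.cont}
Suppose that $\LE_1,\dots,\LE_{d-1}$ and the ergodic decomposition are continuous at $f\in\DD^\alpha$. Then $f$ satisfies the conclusion of theorem~\ref{t.generic}.
\end{theorem}

\subsection{Domination of the wide gaps}

A diffeomorphism is \emph{nonuniformly Anosov} if it has a dominated splitting $TM=E^+\oplus E^-$ that separates positive from negative exponents almost everywhere. Let $\NN$ be any $C^1$ open set of conservative diffeomorphisms whose smooth elements are ergodic and nonuniformly Anosov. The Anosov maps form such a set. One can take $\NN$ dense among partially hyperbolic maps~\cite{ACW2} and, by the recent preprint~\cite{SE}, among all maps with a dominated splitting. Recall that off the latter set $C^1$ generic maps have only zero exponents~\cite{ACW1}.

\begin{theorem}\label{t.dom}
There is a $C^1$ open and dense set $\UU\subset\NN$ such that:
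\begin{enumerate}
\item If $f\in\UU\cap\DD^\alpha$ is ergodic and is a continuity point of all the $\LE_k$ in $\DD^\alpha$, then for each $p$ either $\lambda_p-\lambda_{p+1}\le\alpha\chi$ or $TM$ has a dominated splitting of index $p$. This applies to generic $f\in\UU\cap\DD^\alpha$.
\item A smooth $f\in\UU$ is a continuity point of all the $\LE_k$ in every $\DD^\alpha$, $0<\alpha<1$, if and only if its Oseledets splitting is dominated.
\end{enumerate}
\end{theorem}

\subsection{The method, and related problems}

As in~\cite{BV}, exponents are lowered by sending a vector of the fast bundle into the slow bundle. There this is done along tall towers, whose width is exponentially small in their height. At such scales a H\"older small perturbation hardly moves the derivative. We work instead in a single cube near a tangency. On most of the cube both bundles are H\"older continuous, with exponent larger than $\alpha$ because of~\eqref{e.wide}. This allows infinitely many corrections, at decreasing scales, which make the bundles meet \emph{exactly} on most of the cube. Expansion is then cancelled over an entire return time, however long. The corrections are in the spirit of Alberti's Lusin theorem for gradients~\cite{Alberti}, and cancellation between successive returns to a small set was used in~\cite{BoV}.

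The main difficulty is to find the cube. The orbit of a tangency is not typical, and the Pesin sets accumulate on it in extremely flat pieces, which have negligible density in any ball around it. Moreover, the perturbation changes those sets. We use the continuity hypothesis itself to produce cubes that consist mostly of well-behaved points for \emph{every} small perturbation supported near the tangency.

Our results do not settle the problem of Bochi and Viana completely. Two questions remain.

\begin{problem}
Can a homoclinic class with no dominated splitting of index $p$ be made either dominated or $p$-critical by a $C^{1+\alpha}$ small perturbation? We only use the $C^1$ result of~\cite{BDP}, and that is the reason for the set $\UU$ in theorem~\ref{t.dom}.
\end{problem}

\begin{problem}
What happens on ergodic components with both zero and non-zero exponents?
\end{problem}

\section{Preliminaries}

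In sections 2 to 5 we fix $f$, $X$ and $p$ as in theorem~\ref{t.cont}. The numbers $\lambda_k$ and $\Lambda_k=\lambda_1+\dots+\lambda_k$ refer to $X$. Let $\hla_1>\dots>\hla_s$ be the distinct exponents, $u$ the number of positive ones with multiplicity, $\gamma=\lambda_p-\lambda_{p+1}$ and $c=\frac12\min|\lambda_k|$. By~\eqref{e.wide} we may fix $\beta\in(\alpha,1)$ and $\theta>0$ with
\begin{equation}\label{e.beta}
\gamma-6\theta>\beta(\chi+2\theta).
\end{equation}
Then fix $\eps>0$, very small relative to $\theta$, $\alpha c$ and the differences $\hla_i-\hla_{i+1}$. All maps $g$ belong to a fixed small neighborhood of $f$ in $\DD^\alpha$. Every definition and statement has a \emph{backward} version, obtained by inverting the maps and replacing $p$ with $d-p$.

\subsection{Coordinates and local perturbations}\label{ss.local}

We use a Riemannian metric with volume $\mu$, and charts in which $\mu$ is Lebesgue measure. The smallest angle between non-zero vectors of two subspaces is denoted $\ang$, and $\dist$ is the distance in the Grassmannian bundle.

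A divergence free field on a ball can be written $v_i=\sum_j\partial_jP_{ij}$ with $P$ skew-symmetric, and one may cut off $P$. So, a conservative affine map close to the identity agrees on the half ball with a smooth conservative map supported in the ball, with proportional $C^2$ size. In the same way, a smooth conservative map can be made linear, in charts, near a periodic orbit. If this is done in balls of radius $r$, rescaling shows that the $C^{1+\alpha}$ size of the change is $O(r^{1-\alpha})$.

\subsection{Pesin blocks}

Let $P_g(\eps,\ell)$ be the set of points $x$ with a splitting $T_xM=E^1\oplus\dots\oplus E^s$, where $\dim E^i$ is the multiplicity of $\hla_i$, such that for all $m,n\in\Z$:
\begin{itemize}
\item $\big|\log\|Dg^nv\|-n\hla_i\big|\le\ell+\eps(|m|+|n|)$ for unit vectors $v\in Dg^m(E^i)$;
\item the projections of the splitting $\bigoplus_i Dg^m(E^i)$ have norm at most $e^{\ell+\eps|m|}$.
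\end{itemize}
We abbreviate $P_g(\ell)=P_g(\eps,\ell)$. At such a point, $e_g(x)$ is a unit $p$-vector spanning the sum of the $E^i$ with $\hla_i\ge\lambda_p$, and $\xi_g(x)$ is a unit decomposable $p$-form whose kernel is the sum of the others. Signs are immaterial. The stable and unstable spaces are $E^s_g(x)$ and $E^u_g(x)$.

We use the following facts from Pesin theory; see~\cite{BP,Katok,PS}. Except where indicated, the constants depend on the map only through a bound for the $C^{1+\alpha}$ norms of $g^{\pm1}$.

\paragraph{Continuity:} The splitting is determined by its growth rates. The set of pairs $(g,x)$ with $x\in P_g(\ell)$ is closed, and the splitting is continuous on it.

\paragraph{Local manifolds:} Each $x\in P_g(\ell)$ has local manifolds $W^s_g(x)$, $W^u_g(x)$ tangent to $E_g^s(x)$, $E_g^u(x)$. Their size, and the modulus of continuity of their tangent spaces, depend only on $\ell$. For $y\in W_g^s(x)$ and $j\ge0$ we have $d(g^jx,g^jy)\le C_\ell e^{-cj}d(x,y)$.

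\paragraph{Absolute continuity:} The holonomy along the discs $W^s_g(x)$, $x\in P_g(\ell)$, between two uniformly transverse $u$-discs is absolutely continuous. Its Jacobian tends uniformly to $1$ as the two discs become $C^1$ close.

\paragraph{Inclination and distortion:} There is $\delta_\ell>0$ with the following property. Let $g$ be smooth, $x\in P_g(\ell)$, and $D$ a smooth $u$-disc crossing $W^s_g(x)$ transversely at $y$. Suppose $g^Nx\in P_g(\ell)$, with $N$ large in terms of $g$ and of bounds for the size, curvature and transversality of $D$. Then the ball of radius $\delta_\ell$ around $g^Ny$ in $g^N(D)$ is as $C^1$ close as we wish to the corresponding ball in $W^u_g(g^Nx)$. Its preimage has diameter $O(e^{-cN})$, and the Jacobian of $g^{-N}$ varies on it by a factor at most $2$.

\paragraph{Closing:} If $x,f^\pi x\in P_f(\ell)$ are close enough and $\pi$ is large, there is a hyperbolic point $o=f^\pi(o)$ with
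$$
d(f^jo,f^jx)\le C_\ell\, d(x,f^\pi x)\,e^{-c\min\{j,\pi-j\}}\quad\text{for }0\le j\le\pi.
$$
Its local manifolds satisfy the estimates above with constants depending only on $\ell$, and are uniformly transverse to the complementary local manifolds of nearby points of $P_f(\ell)$.

\subsection{Regular points}

\begin{definition}
Let $L\ge1$. A point $y$ is \emph{forward $L$-regular} for $g$ if
\begin{equation}\label{e.R1}
\|\ext^kDg^{j-i}(g^iy)\|\le Le^{\theta j}e^{\Lambda_k(j-i)}\quad\text{for all $k$ and $0\le i\le j$},
\end{equation}
and there is a unit decomposable $p$-form $\xi_0$ at $y$ whose push-forwards $\xi_j$ by $g^j$ satisfy
\begin{equation}\label{e.R2}
\|\xi_j\|\le Le^{-(\Lambda_p-\theta)j}\quad\text{for all }j\ge0.
\end{equation}
We put $F(y)=\ker\xi_0$, a $(d-p)$-plane. Similarly, a backward $L$-regular point $x$ carries a $p$-plane $E(x)$.
\end{definition}

Note that~\eqref{e.R2} implies
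\begin{equation}\label{e.lower}
\|\ext^pDg^j(y)\|\ge L^{-1}e^{(\Lambda_p-\theta)j}.
\end{equation}
Also, $\|\ext^2(\ext^pA)\|=\|\ext^{p-1}A\|\,\|\ext^{p+1}A\|$ for any linear map $A$, and so
\begin{equation}\label{e.second}
\|\ext^2(\ext^pDg^j(y))\|\le L^2e^{(2\Lambda_p-\gamma+2\theta)j}.
\end{equation}
In what follows, the wedge of two $p$-forms, or of two $p$-vectors, is always taken in $\ext^2(\ext^p)$.

The first lemma says that regularity passes to orbits that shadow a point of a block.

\begin{lemma}\label{l.cone}
There are numbers $\omega(\ell)>0$ with the following property. Given $\ell$ and $\vartheta>0$, there are $\delta>0$, $L$ and $N_0$ such that, if $x\in P_g(\ell)$, $N\ge N_0$, and
\begin{itemize}
\item[(a)] $N=\infty$ and $d(g^jy,g^jx)\le\delta e^{-cj}$ for all $j\ge0$, or
\item[(b)] $g^Nx\in P_g(\ell')$ and $d(g^jy,g^jx)\le\delta e^{-cj}$ for $0\le j\le N$, or
\item[(c)] $g^Nx\in P_g(\ell')$, $\ell'=\ell$, and $d(g^jy,g^jx)\le\delta e^{-c\min\{j,N-j\}}$ for $0\le j\le N$,
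\end{itemize}
then \eqref{e.R1} and \eqref{e.R2} hold at $y$ for $j\le N$, with $\theta/2$ in place of $\theta$, for a form $\xi_0$ within angle $\vartheta$ of $\xi_g(x)$. In cases (b) and (c) this is true for the normalized pull-back of any $p$-form at $g^Ny$ within angle $\omega(\ell')$ of $\xi_g(g^Nx)$.
\end{lemma}

\begin{proof}
Along the orbit of $x$ use the Lyapunov metric, in which the $E^i$ are orthogonal and $|v|^2=\sum_{n\in\Z}\|Dg^nv\|^2e^{-2n\hla_i-4\eps|n|}$ on $E^i$. In this metric $Dg$ multiplies lengths in $E^i$ by $e^{\hla_i\pm2\eps}$. At time $j$ it differs from the Riemannian metric by a factor at most $C_\ell e^{C\eps m_j}$, where $m_j=j$ in cases (a), (b) and $m_j=\min\{j,N-j\}$ in case (c). Move it to $g^jy$ by parallel transport. Then the derivatives of $g$ at $g^jx$ and $g^jy$ differ by at most
$$
C_\ell e^{C\eps m_j}(\delta e^{-cm_j})^\alpha\le C_\ell\,\delta^\alpha .
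$$
For small $\delta$ this gives~\eqref{e.R1}.

On $p$-forms, pull-back along the orbit of $x$ multiplies the line of $\xi_g$ by $e^{\Lambda_p\pm C\eps}$, and its orthogonal complement by at most $e^{\Lambda_p-\gamma+C\eps}$. Hence pull-back along the orbit of $y$ preserves the cones of slope $1$ around these lines. Inside the cones it multiplies the component along the line by $e^{\Lambda_p\pm C\eps}$ at each step, which gives~\eqref{e.R2}. After $N$ steps the slope is at most $C_\ell\delta^\alpha+e^{-\gamma N/2}$. The cone at $g^Nx\in P_g(\ell')$ contains a Riemannian cone of some angle $\omega(\ell')$. This proves (b) and (c). For (a), take a limit of normalized pull-backs of the forms $\xi_g(g^Nx)$.
\end{proof}

The next lemma is a version of the H\"older continuity of Oseledets subspaces on Pesin sets, which goes back to Brin (see~\cite{BP}). We need the precise exponent, and polynomial dependence on $L$.

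\begin{lemma}\label{l.holder}
Let $y$, $y'$ be forward $L$-regular, possibly for two different maps. Suppose that, up to time $N\le\infty$, both orbits and the derivatives along them are those of one $C^2$ map $g$. Then
$$
\dist(F(y),F(y'))\le CL^6\big(d(y,y')^\beta+e^{-\beta\chi N}\big),
$$
where $C$ depends only on the $C^2$ norm of $g$.
\end{lemma}

\begin{proof}
Embed $M$ isometrically in a Euclidean space and extend $Dg$ by zero on normal vectors. The differences $v_j=g^jy'-g^jy$ satisfy $v_{j+1}=Dg(g^jy)v_j+O(\|v_j\|^2)$. By~\eqref{e.R1},
$$
\|v_j\|\le Le^{(\chi+\theta)j}\Big(\|v_0\|+C\sum_{i<j}e^{-\chi i}\|v_i\|^2\Big).
$$
By induction, $\|v_j\|\le2Le^{(\chi+\theta)j}\|v_0\|$ as long as $L^2e^{(\chi+2\theta)j}\|v_0\|$ is less than a small constant. Therefore, for all $j<N$, the difference $\Delta_j=\ext^pDg(g^jy')-\ext^pDg(g^jy)$ satisfies
$$
\|\Delta_j\|\le C\min\{1,L^2e^{(\chi+2\theta)j}\|v_0\|\}\le CL^2e^{\beta(\chi+2\theta)j}\|v_0\|^\beta .
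$$
Let $\xi_j$, $\xi_j'$ be the forms in~\eqref{e.R2}, and $B_j=(\ext^pDg(g^jy))^*$. Then $\xi_j=B_j\xi_{j+1}$ and $\xi_j'=(B_j+\Delta_j^*)\xi'_{j+1}$, so that
$$
\xi_j\wedge\xi_j'=(\ext^2B_j)(\xi_{j+1}\wedge\xi_{j+1}')+\xi_j\wedge\Delta_j^*\xi'_{j+1}.
$$
Iterating, and using \eqref{e.R2} and \eqref{e.second},
$$
\|\xi_0\wedge\xi_0'\|\le CL^4\Big(\sum_{j<N}e^{-(\gamma-4\theta)j}\|\Delta_j\|+e^{-(\gamma-4\theta)N}\Big).
$$
The lemma follows from~\eqref{e.beta}.
\end{proof}

Finally, here is the cancellation that lowers the exponents. Compare~\cite[section~4.1]{BV}.

\begin{lemma}\label{l.cancel}
Let $x$ be backward $L$-regular for a map $S$, and $y$ forward $L$-regular for a map $T$. Let $A:T_xM\to T_yM$ be an isomorphism with $\|A\|\le2$ and $AE(x)\cap F(y)\ne\{0\}$. Then, for all $m\ge0$,
$$
\big\|\ext^p\big(DT^m(y)\,A\,DS^m(S^{-m}x)\big)\big\|\le CL^4e^{(2\Lambda_p-\gamma+4\theta)m}.
$$
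\end{lemma}

\begin{proof}
Let $B^+=\ext^pDT^m(y)$ and $B^-=\ext^pDS^m(S^{-m}x)$. Both have norm at most $K_1=Le^{(\Lambda_p+\theta)m}$. Put $K_2=L^3e^{(\Lambda_p-\gamma+3\theta)m}$. Since $\xi_0=(B^+)^*\xi_m$, relations \eqref{e.R2} and \eqref{e.second} give $\|\xi_0\wedge(B^+)^*\zeta\|\le K_2$ for every unit form $\zeta$. Hence $B^+$ has norm at most $K_2$ on the $p$-vectors annihilated by $\xi_0$.

Dually, if $e$ is a unit $p$-vector spanning $E(x)$, then $\|e\wedge B^-w\|\le K_2$ for every unit $w$. So $B^-w=te+w'$ with $|t|\le K_1$ and $\|w'\|\le K_2$. The hypothesis says that $\xi_0$ annihilates $(\ext^pA)e$. Thus $\|B^+(\ext^pA)B^-w\|\le CK_1K_2$.
\end{proof}

\section{Geometric consequences of continuity}

This section is devoted to the following proposition, which is the only place where the continuity hypotheses are used. Given a point $z$, we fix a chart around it and write $U_n=B(z,n^{-2})$.

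\begin{proposition}\label{p.cube}
There are a periodic orbit $O$ related to $X$, with $|\nu_p|>|\nu_{p+1}|$, and an open neighborhood $\VV$ of $f$, for which the following statement and its backward version hold.

Let $g\in\VV$ be smooth and $z\in W^s(O_g)\minus O_g$. Then there is $a>0$ and, for every large $n$, a coordinate cube $Q\subset B(z,e^{-an})$ of side $e^{-n^2}$, with this property. For every $h$ supported in $U_n$ such that $h\circ g\in\VV$, at least $99\%$ of the points $y\in Q$ satisfy:
\begin{itemize}
\item[(i)] $g^jy\notin U_n$ for $1\le j\le n^3$;
\item[(ii)] $y$ is forward $e^{n/a}$-regular for $h\circ g$;
\item[(iii)] $\dist(F(y),F_{O_g}(z))\le e^{-an}$.
\end{itemize}
\end{proposition}

It is essential that $Q$ does not depend on $h$.

\subsection{Persistence of Pesin blocks}

For blocks defined by a dominated splitting, a statement like the next one was proved by Avila and Bochi~\cite{AB}.

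\begin{lemma}\label{l.blocks}
For every $\ell$, the measure of $\big(X\cap P_f(\eps/2,\ell-1)\big)\minus P_g(\ell)$ tends to zero as $g\to f$.
\end{lemma}

\begin{proof}
First, $\Lambda_k(g,\cdot)\to\Lambda_k(f,\cdot)$ in $L^1$. Indeed, for large $N$ the continuous function $\varphi=\frac1N\log\|\ext^kDf^N\|$ is $L^1$ close to $\Lambda_k(f,\cdot)$, and so is $\varphi_f^*$. By subadditivity, $\Lambda_k(g,\cdot)\le\varphi_g^*+o(1)$ as $g\to f$. Moreover,
\begin{equation}\label{e.averages}
\varphi_g^*\to\varphi^*_f\ \text{ in $L^2$ as $g\to f$, for every }\varphi\in L^2.
\end{equation}
To see this we may take $\varphi$ continuous. If $\varphi_{g,n}$ is the average at time $n$, then $\|\varphi_{g,n}-\varphi^*_g\|^2=\|\varphi_{g,n}\|^2-\|\varphi_g^*\|^2$. For a fixed large $n$ this is small at $f$, and hence near $f$, which gives~\eqref{e.averages}. It follows that the positive part of $\Lambda_k(g,\cdot)-\Lambda_k(f,\cdot)$ tends to zero in $L^1$. Since $\LE_k(g)\to\LE_k(f)$, so does the negative part.

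Next we show that, given $\eta>0$, there is $\ell'$ such that
\begin{equation}\label{e.bigblock}
\mu\big(X\minus P_g(\eps/2,\ell')\big)<\eta\quad\text{for all $g$ near $f$.}
\end{equation}
Let $\delta>0$ be very small. Let $X_g$ be the $g$-invariant set of Oseledets regular points with $|\lambda_k(g,x)-\lambda_k|<\delta$ for all $k$. We have seen that $\mu(X\minus X_g)\to0$. Over $X_g$, group the Oseledets spaces into bundles $E^1,\dots,E^s$, according to the nearest $\hla_i$. Fix a large $N$ such that, for all $g$ near $f$, the functions $a_k=\log\|\ext^kDg^N\|$ satisfy $\int_{X_g}|a_k-N\Lambda_k|\le C\delta N$. Let $\Phi(x)\ge0$ be the least number such that, for all $i$,
$$
\mm(Dg^N|E^1\oplus\dots\oplus E^i)\ge e^{N\hla_i-\Phi(x)},\qquad \|Dg^N|E^i\oplus\dots\oplus E^s\|\le e^{N\hla_i+\Phi(x)},
$$
where $\mm$ is the co-norm. We claim that $\int_{X_g}\Phi\le C\delta N$. Let $k$ be the dimension of $E^1\oplus\dots\oplus E^i$, and $b$ the logarithm of the Jacobian of $Dg^N$ on it. Then $b\le a_k$ and $\int_{X_g}b=N\int_{X_g}\Lambda_k(g,\cdot)$, so $\int_{X_g}|b-N\Lambda_k|\le C\delta N$. The logarithm of the co-norm is at least $b-a_{k-1}$. This handles the first inequality, and the same argument for $g^{-1}$ handles the second.

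By the maximal inequality, outside a subset of $X_g$ of measure $C\sqrt\delta$,
$$
\sum_{|j|\le n}\Phi(g^jx)\le\sqrt\delta\,N(2n+1)\quad\text{for all }n\ge0.
$$
Take such an $x$. Cut an orbit segment into pieces of length $N$, and average over the $N$ ways of doing so. For unit $v\in E^i(g^mx)$ we get
$$
\big|\log\|Dg^nv\|-n\hla_i\big|\le CN+2\sqrt\delta\,(|m|+|n|).
$$
As $\Phi(x)\le\sqrt\delta N$, the co-norm of $Dg^N(x)$ on $E^1\oplus\dots\oplus E^i$ is at least twice its norm on the remaining sum. So the angle between these two spaces is bounded below in terms of $N$. Let $V(x)$ be the volume spanned by orthonormal bases of the $E^i(x)$. Then $V(x)$ is bounded below in terms of $N$. Since $g$ preserves volume, the last display gives $|\log V(g^mx)-\log V(x)|\le CN+C\sqrt\delta\,|m|$. The projections have norm at most $1/V$. Taking $C\sqrt\delta<\min\{\eps,\eta\}/2$, we obtain~\eqref{e.bigblock}.

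Finally, let $x\in P_f(\eps/2,\ell-1)\cap P_g(\eps/2,\ell')$. If $g$ is close to $f$, the two splittings at $x$ are uniformly close. The conditions defining $P_g(\ell)$ then follow from those for $f$ when $|m|+|n|\le2\ell'/\eps$, and from those of $P_g(\eps/2,\ell')$ otherwise. As $\eta$ is arbitrary, the lemma is proved.
\end{proof}

Let $K\subset X\cap P_f(\eps/2,\ell-1)$ be compact. We call it a \emph{density set} if the density of $X\cap P_f(\eps/2,\ell-1)$ in $B(w,\delta)$ tends to $1$ as $\delta\to0$, uniformly in $w\in K$. By the theorems of Oseledets, Lebesgue and Egorov, there are density sets with $\mu(X\minus K)$ arbitrarily small.

\begin{lemma}\label{l.disc}
Given a density set $K$ and $\sigma>0$, there is $\omega_1>0$ such that the following holds for every small $\delta$, and every $g$ close enough to $f$ depending on $\delta$. Let $w\in K$, and let $D$ be a smooth $u$-disc which is an intrinsic ball of radius $\delta$, centered in $B(w,\delta)$, with tangent spaces $\omega_1$-close to $E^u_f(w)$. Then the discs $W^s_g(x)$ with $x\in P_g(\ell)\cap B(w,4\delta)$ cover a fraction at least $1-\sigma$ of $D$.
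\end{lemma}

\begin{proof}
In exponential coordinates at $w$, the translates $D+v$ with $v\in E_f^s(w)$, $\|v\|\le\delta$, fill a fraction of $B(w,4\delta)$ that is bounded below in terms of $\ell$. By the definition of $K$ and lemma~\ref{l.blocks}, the density of $P_g(\ell)$ in that ball is as close to $1$ as we wish. By Fubini, the same is true in some translate. Inside the ball the stable discs of these points are almost parallel to $E^s_f(w)$. So they all cross $D$, except for those that start near the boundary of the translate. The Jacobian of this holonomy is close to $1$ if $\omega_1$ and $\delta$ are small.
\end{proof}

\subsection{Proof of proposition~\ref{p.cube}}

We make all choices so that they serve for the backward version as well.

\paragraph{Step 1:} Choice of the periodic orbit.

\smallskip
Take $\ell_0$ such that $X\cap P_f(\eps/2,\ell_0-1)$ has positive measure. There is $b>0$ such that $|\xi_g(e_g)|\ge2b$ on all the sets $P_g(\ell_0)$. Let $\vartheta$ be much smaller than $b$ and $\omega(\ell_0)$, and let $\delta_0$ be given by lemma~\ref{l.cone} for $\ell_0$ and $\vartheta$. Choose a compact set $A\subset X\cap P_f(\eps/2,\ell_0-1)$ of positive measure and very small diameter, and $x_0\in A$ with $f^\pi x_0\in A$ for a large $\pi$. Let $o$ be given by the closing lemma, and let $O$ be its orbit.

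By lemma~\ref{l.cone}(c), pull-back by $Df^\pi(o)$ maps the cone of angle $\omega(\ell_0)/2$ around $\xi_f(x_0)$ into itself. So the cone contains an eigenform, whose eigenvalue has modulus at least $L^{-1}e^{(\Lambda_p-\theta)\pi}$. By~\eqref{e.second}, for large $\pi$ this eigenvalue is strictly dominant. That is, $|\nu_p|>|\nu_{p+1}|$.

Let $D^u\subset W^u(o)$ be a small disc around $o$, of radius independent of $A$. The backward orbit of each of its points is made of segments of length $\pi$ that shadow $x_0,\dots,f^\pi x_0$ as in case (c). Applying the backward lemma to successive segments, we see that on $D^u$ the unit $p$-vector $e_O$ spanning $E_O$ is within angle $2\vartheta$ of $e_f(x_0)$. If the diameter of $A$ is small enough, we obtain the following for $g=f$:

\begin{itemize}
\item[$(*)$] For $x\in A\cap P_g(\ell_0)$, the disc $W_g^s(x)$ crosses $D^u$ transversely at a point $y$ with $d(g^jy,g^jx)\le\frac12\delta_0e^{-cj}$. Every unit form $\xi$ within angle $\vartheta$ of $\xi_g(x)$ has $|\xi(e_O(y))|\ge b$.
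\end{itemize}
By continuity, $(*)$ holds for all $g$ near $f$, with the continuations of $D^u$ and $e_O$. Together with its backward version and ergodicity of $X$, it shows that $O$ is related to $X$.

\paragraph{Step 2:} Choice of the neighborhood.

\smallskip
Let $\sigma>0$ be a small constant depending only on $d$. Choose $\ell\ge\ell_0$ and a density set $K$ with $\mu(X\minus K)<\sigma\mu(A)/10$. Put $K_g=K\cap P_g(\ell)$. Take $\delta<\delta_\ell$ small, and then $\VV$ small, so that $(*)$ and lemma~\ref{l.disc} hold and, for $g,g'\in\VV$:
\begin{enumerate}
\item For $w\in K_g$, the tangent spaces of $W^u_g(w)\cap B(w,2\delta)$ are $\omega_1/2$-close to $E_f^u(w)$.
\item If $w\in K_g$, and $x'\in P_{g'}(\ell)$ and $y'\in W^s_{g'}(x')$ lie in $B(w,7\delta)$, then lemma~\ref{l.cone}(a) applies to $g'$, $x'$, $y'$ and gives a form within angle $\omega(\ell)$ of $\xi_g(w)$.
\item A positive measure set of points of $A\cap P_g(\ell_0)$ visit $K_g$ with frequency greater than $1-\sigma$.
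\end{enumerate}
The first two follow from continuity of the splitting. For the third, let $\varphi$ be the indicator function of $M\minus K_g$. By~\eqref{e.averages} and lemma~\ref{l.blocks}, for $g$ near $f$,
$$
\int_X\varphi_g^*\,d\mu=\int(\mathbf 1_X)^*_g\,\varphi\,d\mu<\sigma\mu(A)/5.
$$
So $\varphi^*_g\ge\sigma$ on at most one fifth of $A$, whereas $\mu(A\minus P_g(\ell_0))\to0$.

From now on $g$ and $z$ are fixed, and constants may depend on them.

\paragraph{Step 3:} Choice of the cube.

\smallskip
Since $\sum j^{-d/2}<\infty$, almost every $x$ satisfies $d(g^jx,z)>2j^{-1/2}$ for all large $j$. Take a compact set $A'$ of positive measure, made of points as in item 3, on which this property and the convergence of frequencies are uniform. Let $W$ be the union of the discs $W^s_g(x)$, $x\in A'$. By absolute continuity, $W\cap D^u$ has positive measure in $D^u$. Let $D\subset D^u$ be a small disc around a density point of it. Then $W$ covers a fraction greater than $1-\sigma$ of every disc that is $C^1$ close enough to $D$.

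Foliate a neighborhood of $z$ by parallel $u$-discs $\Pi$, transverse to $W^s(O_g)$. By the $\lambda$-lemma there is $t=n+O(1)$ such that each $\Pi$ passing within $e^{-n}$ of $z$ contains a disc $\Pi'$, exponentially close to $z$, whose image $g^t(\Pi')$ is a graph over $D$. These graphs converge to $D$ in the $C^1$ sense as $n\to\infty$. If $D$ is small, the Jacobian of $g^t$ varies on $\Pi'$ by a factor at most $2$. Let $\Sigma$ be the union of the discs $\Pi'$.

For $n^3\le N\le2n^3$, let $Z$ be the set of $y\in\Sigma$ such that:
\begin{itemize}
\item $g^ty\in W^s_g(x)$ for some $x=x(y)\in A'$, which we select measurably;
\item the point $w(y)=g^{N-t}x$ belongs to $K_g$;
\item $g^jy\notin U_n$ for $1\le j\le N$.
\end{itemize}
The first condition fails on a fraction at most $2\sigma$ of $\Sigma$. Averaging over $N$, we may fix $N$ so that the second removes at most another $2\sigma$. The third removes a fraction that tends to zero. To see this, fix a large $J$. For $1\le j\le t-J$, the point $g^jy$ is close to the closure of $\{g^iz:i\ge1\}$, which does not contain $z$. For $j\ge t+J$ we have $d(g^jy,z)>(j-t)^{-1/2}>n^{-2}$. For the remaining $j$, the discs $g^j(\Pi')$ converge to fixed discs while $U_n$ shrinks to a point.

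So $Z$ fills at least $1-5\sigma$ of $\Sigma$. Let $r=e^{-n^2}$. The maps $g^{\pm t}$ are $e^{Cn}$-Lipschitz, so the cubes of a grid of side $r$ that lie in $\Sigma$ fill all but a vanishing fraction of it. Choose one of them, $Q$, in which $Z$ has density at least $1-6\sigma$. Points of $Z$ satisfy (i).

\paragraph{Step 4:} Regularity for $g'=h\circ g$.

\smallskip
Points of $Z$ have the same orbit under $g$ and $g'$ up to time $N$. Let $Z'$ be the set of $y\in Z\cap Q$ such that $g^Ny\in W^s_{g'}(x')$ for some $x'\in P_{g'}(\ell)\cap B(w(y),7\delta)$.

Fix a leaf $\Pi$. For $y\in Z\cap Q\cap\Pi$, consider the ball of radius $\delta$ around $g^Ny$ in $g^N(\Pi)$. By the inclination property and item 1, it satisfies the hypotheses of lemma~\ref{l.disc} at $w(y)$. Its preimage under $g^N$ has diameter at most $e^{Cn-cN}$, which is much less than $r$. The Jacobian of $g^{-N}$ varies on it by a factor at most $3$.

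Take a maximal $\delta$-separated subset of $g^N(Z\cap Q\cap\Pi)$, for the distance in $g^N(\Pi)$. The balls of radius $\delta$ around its points cover that set, and those of radius $\delta/2$ are disjoint. Apply lemma~\ref{l.disc} to $g'$ in each ball, and pull back. We find that the measure of $(Z\minus Z')\cap Q\cap\Pi$ in $\Pi$ is at most $C_d\,\sigma$ times that of $2Q\cap\Pi$, where $2Q$ is the doubled cube. Integrating over the leaves, we see that $Z'$ fills $99\%$ of $Q$ if $\sigma$ is small enough.

Let $y\in Z'$. After time $N$ its orbit is controlled by lemma~\ref{l.cone}(a) for $g'$. By item 2, the resulting form at $g^Ny$ is within angle $\omega(\ell)$ of $\xi_g(w(y))$. So lemma~\ref{l.cone}(b), for $g$ and $x(y)$, applies to this form between times $t$ and $N$. The first $t$ iterates cost a factor $e^{Cn}$. Multiplying the three estimates gives (ii).

The form at time $t$ is within angle $\vartheta$ of $\xi_g(x(y))$. By $(*)$, its kernel is uniformly transverse to $E_{O_g}$. Hence, after a bounded number of backward iterates, it lies in a small cone around $F_{O_g}$. That cone is uniformly contracted by backward iteration near $O_g$. During the first $t/2$ iterates, the orbit of $y$ is exponentially close, in $n$, to the orbit of $z$. So $F(y)$ is exponentially close to $F_{O_g}(z)$. This proves (iii), and the proposition. \qed

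\section{Spreading a tangency over a large set}

The construction in this section involves no dynamics.

\begin{proposition}\label{p.spread}
There is $C=C(d,\alpha,\beta)$ with the following property. Let $Q\subset\R^d$ be a cube of side $r\le1$, and $G^-,G^+\subset Q$. Let $E$ be a field of $p$-planes on $G^-$ and $F$ a field of $(d-p)$-planes on $G^+$, both $\beta$-H\"older with constant $H$. Assume that $CHr^{\beta-\alpha}<1$ and
$$
\ang(E(x),F(y))\le Hr^\beta\quad\text{for all }x\in G^-,\ y\in G^+.
$$
Then there are a $C^{1+\alpha}$ limit $\psi$ of smooth conservative diffeomorphisms supported in $Q$, with $\|\psi-\id\|_{C^{1+\alpha}}\le CHr^{\beta-\alpha}$, and a set $Q_\infty$ filling $99\%$ of $Q$, such that
$$
D\psi(x)E(x)\cap F(\psi(x))\ne\{0\}\quad\text{whenever }x\in Q_\infty\cap G^-\text{ and }\psi(x)\in G^+.
$$
\end{proposition}

\begin{proof}
Let $m_k=1000d(k+1)^2$. The only cube of level $0$ is $Q$. Divide each cube of level $k$ into $m_k^d$ equal cubes. Those that do not touch its boundary are the cubes of level $k+1$, and their union is its \emph{core}. Let $s_k\le2^{-k}r$ be the side at level $k$, and $Q_\infty$ the set of points that lie in cubes of all levels. It misses a fraction at most $\sum2d/m_k<1/100$ of $Q$.

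We construct smooth maps $\psi_k$, starting from $\psi_0=\id$, such that $\psi_k$ is an isometry on each cube of level $k$. We shall have $\psi_{k+1}=\psi_k\circ\phi_k$, where $\phi_k$ is supported in the interiors of the cubes of level $k$ and is a rotation on each core.

Call a cube $Q'$ of level $k$ \emph{active} if there are points $x'\in Q'\cap G^-$ and $y'\in\psi_k(Q')\cap G^+$, and fix such points. On the other cubes $\phi_k=\id$. On an active cube we require that the constant value $A'$ of $D\psi_{k+1}$ on its core satisfy
\begin{equation}\label{e.aligned}
A'E(x')\cap F(y')\ne\{0\}.
\end{equation}
If $k\ge1$, the parent of an active cube is active, because $\phi_{k-1}$ preserves it. By~\eqref{e.aligned} for the parent and the H\"older condition, or by hypothesis if $k=0$,
$$
\ang\big(D\psi_kE(x'),F(y')\big)\le t_k:=CH(m_ks_k)^\beta .
$$
So there is a skew-symmetric matrix $S$ with $\|S\|\le t_k$ such that $A'=D\psi_k\,e^S$ satisfies~\eqref{e.aligned}. Let $q$ be the center of $Q'$. Let $\rho$ be a cut-off function supported in the interior of $Q'$, equal to $1$ at distance at least $s_k/2m_k$ from the boundary, with $\|D^j\rho\|\le C(m_k/s_k)^j$ for $j\le3$. The field
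$$
v(x)=S\,\nabla\big(\tfrac12\rho(x)\|x-q\|^2\big)
$$
is divergence free, equals $S(x-q)$ in the region where $\rho=1$, and satisfies $\|Dv\|\le Ct_km_k^2$ and $\|D^2v\|\le Ct_km_k^3/s_k$. Let $\phi_k$ be its time $1$ map on $Q'$. The numbers $t_km_k^3$ are uniformly small, so $\phi_k$ is the rotation $e^S$ around $q$ on the core. This completes the induction.

On each cube of level $k$ the map $\psi_k$ is an isometry, and $\phi_k-\id$ vanishes near the boundary. Therefore
$$
\|\psi_{k+1}-\psi_k\|_{C^{1+\alpha}}\le Ct_km_k^3s_k^{-\alpha}\le CHm_k^4\,(2^{-k}r)^{\beta-\alpha}.
$$
The series converges, giving the limit $\psi$ and the bound on its norm.

Let $x\in Q_\infty\cap G^-$ with $\psi(x)\in G^+$. Since $\psi(Q')=\psi_k(Q')$ for every cube of level $k$, all the cubes containing $x$ are active. By~\eqref{e.aligned}, $\ang(D\psi_{k+1}(x)E(x),F(\psi(x)))\le CHs_k^\beta$ for all $k$. Let $k\to\infty$.
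\end{proof}

\section{Proof of theorems~\ref{t.generic} and~\ref{t.cont}}

Let $O$ and $\VV$ be given by proposition~\ref{p.cube}.

\subsection{Absence of tangencies}

\begin{proposition}\label{p.notangency}
If $g\in\VV$ is smooth then $O_g$ has no $p$-tangency.
\end{proposition}

\begin{proof}
Suppose $z$ is a $p$-tangency, and let $n$ be large. Proposition~\ref{p.cube} and its backward version give cubes $Q^+$ and $Q^-$ of side $r=e^{-n^2}$. Put $L=e^{n/a}$. For $h$ supported in $U_n$, write
$$
T_h=h\circ g\quad\text{and}\quad S_h=g\circ h,\qquad\text{so that }T_h\circ h=h\circ S_h .
$$
If $h$ is close to the identity in $\DD^\alpha$, both maps belong to $\VV$. Let $G^+_h\subset Q^+$ be the set of points satisfying (i)--(iii) for $T_h$, and $G^-_h\subset Q^-$ the set satisfying the backward statements for $S_h$. Each fills $99\%$ of its cube.

\paragraph{Step 1:} Construction of the perturbation.

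\smallskip
Choose $x_0\in G^-_{\id}$ and $y_0\in G^+_{\id}$. By (iii), the angle between $E(x_0)$ and $F(y_0)$ is exponentially small in $n$. So there is a rigid motion, exponentially close to the identity, that sends the center of $Q^-$ to the center of $Q^+$, and sends $E(x_0)$ to a plane that meets $F(y_0)$ non-trivially. By section~\ref{ss.local}, it agrees on $Q^-$ with a smooth conservative map $h_0$ supported in $U_n$. As the radius of $U_n$ is only polynomially small, $h_0\to\id$ in the $C^2$ topology. The cubes $h_0(Q^-)$ and $Q^+$ coincide up to a fraction that tends to zero.

From now on $E$ is the field of planes of $S_{h_0}$ on $G^-_{h_0}$, and $F$ is that of $T_{h_0}$ on $G^+_{h_0}$. By lemma~\ref{l.holder} with $N=\infty$, they are $\beta$-H\"older with constant $CL^6$. By (i) and the same lemma with $N=n^3$, they are within $CL^6r^\beta$ of the two planes chosen above. Thus the hypotheses of proposition~\ref{p.spread} hold in $Q^-$, for $E$ and the pull-back of $F$ by $h_0$, with $H=CL^6$. Note that
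$$
Hr^{\beta-\alpha}=Ce^{6n/a-(\beta-\alpha)n^2}\to0.
$$
Let $\psi$ and $Q_\infty$ be given by that proposition, and $h=h_0\circ\psi$. Then $h\to\id$ in $\DD^\alpha$, the maps $h$ and $h_0$ agree outside $Q^-$, and
\begin{equation}\label{e.meet}
Dh(x)E(x)\cap F(h(x))\ne\{0\}\quad\text{if }x\in Q_\infty\cap G^-_{h_0}\text{ and }h(x)\in G^+_{h_0}.
\end{equation}

\paragraph{Step 2:} Three consecutive visits.

\smallskip
Let $R$ be the first return map of $S_h$ to $Q^-$. It is invertible almost everywhere and preserves volume. Each of the five conditions
$$
x\in Q_\infty,\quad x\in G^-_{h_0},\quad h(x)\in G^+_{h_0},\quad h(R^{-1}x)\in G_h^+,\quad Rx\in G_h^-
$$
fails on at most $2\%$ of $Q^-$. Fix a point $x$ satisfying all of them. Let $\tau^-$ be the time from $R^{-1}x$ to $x$, and $\tau^+$ the time from $x$ to $Rx$. By (i), the number $m=\min\{\tau^-,\tau^+\}-1$ is at least $n^3$. During $m$ iterates before and after $x$, the orbit stays out of $Q^-$. Hence
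$$
B:=DT_h^m(h(x))\,Dh(x)\,DS_h^m(S_h^{-m}x)=DT_{h_0}^m(h(x))\,Dh(x)\,DS_{h_0}^m(S_{h_0}^{-m}x).
$$
By~\eqref{e.meet} and lemma~\ref{l.cancel},
$$
\|\ext^pB\|\le CL^4e^{(2\Lambda_p-\gamma+4\theta)m}.
$$

If $\tau^-\le\tau^+$, put $y=h(R^{-1}x)$. Then $DT_h^{2m+1}(y)=B\,Dg(y)$, and $y$ is forward $L$-regular for $T_h$. If $\tau^+<\tau^-$, then $DS_h^{2m+1}(S_h^{-m}x)=Dg\cdot B$, and this orbit segment ends at $Rx$, which is backward $L$-regular for $S_h$. In either case, \eqref{e.lower} or its backward version gives
$$
\|\ext^pB\|\ge C^{-1}L^{-1}e^{2(\Lambda_p-\theta)m}.
$$
So $e^{(\gamma-6\theta)n^3}\le CL^5=Ce^{5n/a}$. For large $n$ this is a contradiction.
\end{proof}

\subsection{From critical orbits to tangencies}

\begin{lemma}\label{l.create}
Let $g\in\VV$, and suppose $O_g$ is homoclinically related to a $p$-critical orbit $O'$. Then $g$ is a limit in $\DD^\alpha$ of smooth maps for which the continuation of $O$ has a $p$-tangency.
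\end{lemma}

\begin{proof}
We begin with a remark, valid for any hyperbolic orbit with $|\nu_p|>|\nu_{p+1}|$. Consider a convergent sequence of smooth maps $g_k$, with points $a_k$ in the unstable manifold and $b_k$ in the stable manifold of the orbit. Suppose that $a_k$ and $b_k$ tend to one point $z$, that $\ang(E(a_k),F(b_k))\to0$, and that $g_k^{-j}a_k$ and $g_k^jb_k$, $j\ge1$, avoid a fixed neighborhood of $z$. Then $g_k\circ h_k$ has a $p$-tangency at $a_k$, for suitable smooth conservative maps $h_k\to\id$ supported in that neighborhood, with $h_k(a_k)=b_k$.

In what follows we keep the names $g$, $O$, $O'$ after each small perturbation.

\paragraph{First case:} $O'$ has a $p$-tangency $z$.

\smallskip
Compact parts of the invariant manifolds, and the planes on them, vary continuously with the map. So, by the remark, we may assume $g$ is smooth. Suppose $O'\ne O$, and take transverse intersections $a\in W^u(O)\cap W^s(O')$ and $b\in W^u(O')\cap W^s(O)$. Change the derivative slightly along their orbits, away from the orbit of $z$, so that $E_O(a)$ is transverse to $F_{O'}(a)$ and $E_{O'}(b)$ is transverse to $F_O(b)$.

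By the $\lambda$-lemma there are $a_k\in W^u(O)$ converging to $z$, whose backward orbits follow that of $z$ to $O'$ and then that of $a$. Transversality at $a$ gives $E_O(a_k)\to E_{O'}(z)$. Likewise there are $b_k\in W^s(O)$ converging to $z$, with $F_O(b_k)\to F_{O'}(z)$. The remark applies.

\paragraph{Second case:} $O'$ has non-real eigenvalues, as in definition~\ref{d.critical}(a).

\smallskip
This is an open condition. By section~\ref{ss.local}, we may assume that $g$ is smooth, that the return map is a linear map $\Xi$ in a chart around some $q\in O'$, and that the argument of $\nu_p$ is an irrational multiple of $\pi$. Write $\R^d=H^+\oplus H^0\oplus H^-$, where $H^0$ is the plane of $\nu_p,\nu_{p+1}$, and $H^+$, $H^-$ correspond to the larger and the smaller eigenvalues.

Take transverse intersections $a\in W^u(O)\cap W^s_{\rm loc}(q)$ and $b\in W^u_{\rm loc}(q)\cap W^s(O)$ in the chart. After a perturbation further along the orbit of $b$, the plane $F_O(b)$ meets $H^+\oplus H^0$ in a line that is not contained in $H^+$. By the $\lambda$-lemma there are homoclinic points $a_k$ of $O$ with $a_k\to a$ in $W^u(O)$ and $\Xi^ka_k\to b$ in $W^s(O)$. Their other iterates avoid a fixed neighborhood of $a$. We have $E_O(a_k)\to E_O(a)$.

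The plane $F_O(a_k)=\Xi^{-k}F_O(\Xi^ka_k)$ is asymptotic to $\Xi^{-k}(l_0)\oplus H^-$, for a fixed line $l_0\subset H^0$. The lines $\Xi^{-k}(l_0)$ accumulate on every line of $H^0$. As $\dim(H^0\oplus H^-)=d-p+1$, there is a line $l\subset H^0$ such that $l\oplus H^-$ meets $E_O(a)$ non-trivially. So $\ang(E_O(a_k),F_O(a_k))\to0$ along a subsequence, and the remark applies with $b_k=a_k$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of theorem~\ref{t.cont}]
By proposition~\ref{p.notangency} and lemma~\ref{l.create}, for $g\in\VV$ no $p$-critical orbit is homoclinically related to $O_g$. Any other orbit related to $X$ is homoclinically related to $O$, and remains so in a neighborhood of $f$. So the conclusion holds for that orbit too.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.generic}]
The functions $\LE_k(g)$ and $\|\varphi_g^*\|_{L^2}$ are infima of continuous functions of $g$, and so each is continuous on a residual set. It suffices to consider countably many $\varphi$. Apply theorem~\ref{t.cont} on the intersection of these sets.
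\end{proof}

\section{Proof of theorem~\ref{t.dom}}

The next lemma assembles known $C^1$ results.

\begin{lemma}\label{l.open}
There is a $C^1$ open and dense set $\UU\subset\NN$ such that every ergodic $f\in\UU\cap\DD^\alpha$ has non-zero exponents and, for each $p$, has either a dominated splitting of index $p$ on $M$ or a $p$-critical orbit related to the component $X=M$.
\end{lemma}

\begin{proof}
Smooth maps are dense in $\NN$, by~\cite{Avila}. Let $f_1$ be one of them, with splitting $E^+\oplus E^-$, and let $O$ be a periodic orbit related to $M$. For $g$ in a $C^1$ neighborhood of $f_1$, and a large $N$, put
$$
\varphi_g^-=\log\|Dg^N|E^-\|,\qquad\varphi_g^+=\log\|Dg^{-N}|E^+\|.
$$
Fix $N$ and $\kappa>0$ so that, for $f_1$, these functions have averages less than $-3\kappa$, both for $\mu$ and on $O$.

There is a $C^1$ neighborhood $\NN_1$ of $f_1$ in which every ergodic $g\in\DD^\alpha$ has non-zero exponents, with $O_g$ related to $M$. This is the argument of Avila and Bochi~\cite{AB}, which we recall. By domination, the points whose forward Birkhoff sums of $\varphi_g^-$ are at most $C-\kappa n$ for all $n$ have stable discs of uniform size, which vary continuously with the point and the map. For large $C$ and $g=f_1$, a positive measure set of these discs cross a compact part of $W^u(O)$ transversely, and we may require the stronger bound $C-2\kappa n$ at their centers. Since $f_1$ is ergodic, the maximal inequality shows that most of those centers satisfy the first bound for every $g$ near $f_1$. The same holds for unstable discs.

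Fix $p$, and let $g\in\NN_1$ be smooth with no dominated splitting of index $p$. By Katok's closing lemma, the homoclinic class of $O_g$ is $M$. Consider the periodic orbits homoclinically related to $O_g$ on which $\varphi_g^\pm$ have averages less than $-\kappa$. They are dense in $M$, and they form a linear system with transitions in the sense of~\cite{BDP}. Both facts follow by inserting many turns around $O_g$ into the connecting orbits.

By~\cite[section~2]{BDP}, a system with transitions and with no dominated splitting of index $p$ has arbitrarily small perturbations in which some orbit has a pair of non-real eigenvalues as in definition~\ref{d.critical}(a). Normalize the determinants, and realize such a perturbation by the conservative Franks lemma~\cite[proposition~7.4]{BDP}. The averages of $\varphi^\pm$ on the orbit stay negative, so it is hyperbolic with the same index as $O$. For $C^1$ generic conservative maps, any two such orbits are homoclinically related~\cite{BC}. So a further perturbation makes it homoclinically related to $O$.

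Both this situation and the existence of a dominated splitting are $C^1$ open. Thus, for each $p$, one of them holds on an open and dense subset of $\NN_1$. Intersect over $p$, and take the union over $f_1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.dom}]
Let $f$ be as in part 1. The ergodic decomposition is continuous at $f$, so theorem~\ref{t.cont} applies. If the gap at $p$ is wide, no $p$-critical orbit is related to $M$. Then lemma~\ref{l.open} gives a dominated splitting of index $p$. The ergodic maps form a $G_\delta$ subset of $\UU\cap\DD^\alpha$ that contains the smooth ones. So the hypotheses of part 1 hold generically.

If a smooth $f\in\UU$ is a continuity point for every $\alpha$, take $\alpha$ so small that all its non-zero gaps are wide. By part 1 its Oseledets splitting is dominated. Conversely, suppose it is dominated. When $\lambda_p>\lambda_{p+1}$, the function $\LE_p$ is, near $f$, the integral of the logarithm of the Jacobian along a bundle that varies continuously with the map. So it is continuous at $f$, even in the $C^1$ topology. Put $\LE_0=\LE_d=0$. The sequence $k\mapsto\LE_k(g)$ is concave for every $g$, and for $g=f$ it is affine between consecutive gaps. Hence the remaining $\LE_k$ are lower semi-continuous at $f$, and therefore continuous.
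\end{proof}

\end{document}
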